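\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\F}{\mathcal{F}}

\title{Ancilla-free linear-size ansatz for nested equality and inequality constraints in variational quantum eigensolver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variational quantum algorithm needs no penalty terms when its ansatz produces only feasible solutions and can produce each of them. The mixed Dicke state ansatz was recently proposed for this purpose under Hamming weight constraints, but it uses ancilla qubits, has up to $\Theta(n^3)$ parameters for $n$ variables, and requires the constrained groups to be disjoint. We prove that every feasible system of equality and inequality constraints on disjoint or nested groups has such an ansatz with no ancillas, $O(n)$ gates and depth $O(\log^3 n)$, whatever the bounds and the number of nesting levels. When the number of levels is bounded, a second construction based on Givens rotations attains $O(n)$ gates and depth $O(\log n)$, and has no barren plateau for quadratic objectives. Linear size and logarithmic depth are optimal in the worst case, even for circuits with ancillas. Under unbounded nesting, Givens rotations alone can require $\Omega(n\log n)$ gates. Linear size extends to two crossing hierarchies with sufficiently few groups, such as sectors and regions in a portfolio. All results are analytical.
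\end{abstract}

\section{Introduction}
\label{sec:intro}

Quantum computers are being explored as tools for combinatorial optimization, with applications in logistics, machine learning and finance. Many of these problems ask for a subset of items, subject to limits on how many may be taken from each of several groups.

Variational algorithms, such as the Variational Quantum Eigensolver (VQE) \cite{peruzzo}, search for this subset by tuning a parameterized circuit. Building the constraints into the circuit removes the need to calibrate penalty terms. The price is a larger circuit, which accumulates more noise and may have a barren plateau, meaning that its energy is exponentially flat over most of the parameter space. Scursulim \cite{source} encoded equality and inequality constraints on disjoint groups through mixtures of parameterized Dicke states. That ansatz contains a separate block for every admissible Hamming weight, and its hardware runs showed relative errors near $50\%$, attributed to two-qubit gate noise.

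In this work, we reduce the number of gates from cubic to linear, remove the ancillas, and allow the groups to be nested. We give two constructions, called the routing ansatz and the counting ansatz, together with lower bounds and a guarantee against barren plateaus. To our knowledge, no ancilla-free variational circuit of linear size was known to reach exactly the feasible strings even for the single constraint $\sum_i x_i=n/2$.

Section \ref{sec:problem} defines the constraints, and Section \ref{sec:ansatz} reviews earlier circuits and presents the new ones. Section \ref{sec:methods} explains how resources are counted. Section \ref{sec:results} gives the comparison and the remaining bounds, which are interpreted in Sections \ref{sec:discussion} and \ref{sec:conclusion}. The Appendix contains the proofs.

\section{Combinatorial Portfolio Optimization with Nested Constraints}
\label{sec:problem}

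In the binary mean-variance model, a portfolio is a string $x\in\{0,1\}^n$ with cost
\begin{equation}
f(x)=q\,x^T\Sigma x-(1-q)\,x^T\mu,
\end{equation}
for a covariance matrix $\Sigma$, returns $\mu$ and risk aversion $q$. Write $x(S)=\sum_{i\in S}x_i$, and $|x|$ for the total Hamming weight. A family $\mathcal L$ of groups with integer bounds defines the feasible set
\begin{equation}
\F=\{x\in\{0,1\}^n:\ a_S\le x(S)\le b_S\ \text{ for all } S\in\mathcal L\},
\end{equation}
which we assume is nonempty. Equalities correspond to $a_S=b_S$.

The family is \emph{laminar} if any two groups are disjoint or nested. Its \emph{height} $h\ge1$ is the largest number of groups that contain one variable. The setting of \cite{source} is $h=1$. Adding a total budget to sector limits gives $h=2$, and adding limits on industries within sectors gives $h=3$. Limits on the number of bonds maturing before each date can give $h=\Theta(n)$.

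We view a laminar family as a forest ordered by inclusion, whose leaves are the variables with bounds $[0,1]$. Moving upward, we intersect the interval $[a_v,b_v]$ of each group $v$ with $[\sum_c a_c,\sum_c b_c]$, where $c$ runs over its children. This leaves $\F$ unchanged and ensures
\begin{equation}
\sum_c a_c\le a_v\le b_v\le\sum_c b_c. \label{tight}
\end{equation}
Every admissible weight of a node can then be split into admissible weights of its children.

\section{VQE with Routing and Counting Ansatz}
\label{sec:ansatz}

VQE minimizes $E(\vec\theta)=\langle\psi(\vec\theta)\vert H\ket{\psi(\vec\theta)}$, where $H\ket{x}=f(x)\ket{x}$. We call an ansatz \emph{exact} for $\F$ if (i) its measurement outcome lies in $\F$ for every $\vec\theta$, and (ii) each $x\in\F$ occurs with probability one for some $\vec\theta$. These are the feasibility-respecting, exhaustively parametrised circuits of Schwiering et al.\ \cite{schwiering}. For every objective, they satisfy
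\begin{equation}
\min_{\vec\theta}E(\vec\theta)=\min_{x\in\F}f(x).
\end{equation}

For a single constraint $a\le|x|\le b$, the number of parameters of the mixed Dicke state ansatz \cite{source} is
\begin{equation}
n_p=\sum_{k=a}^{b}\left(kn-\frac{k(k+1)}2\right)+(b-a), \label{oldcount}
\end{equation}
which is $\Theta(nb^2)$ when $a=1$. Each summand is the number of rotations in the staircase circuit of B\"artschi and Eidenbenz \cite{be19}. For an equality $|x|=k\le n/2$, Jiang et al.\ \cite{jiang} obtain an exact ancilla-free ansatz with $O(nk)$ gates and depth $O(k\log(n/k))$, the same scaling as the weight-splitting circuits of \cite{be22}. Binkowski and Flannigan \cite{binkowski} construct polynomial-size mixers for a constant number of more general linear constraints. Huang et al.\ \cite{huang} recently prepared the uniform Dicke state without ancillas in size $O(n)$ and depth $O(\log n)$. Their circuit uses amplitude amplification inside the permutation-symmetric subspace, so it cannot be tuned to favor one portfolio over another of the same size.

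Our first construction uses $R(\theta)\ket0=\cos\theta\ket0+\sin\theta\ket1$ and the Givens rotation $G(\theta)$, which fixes $\ket{00}$ and $\ket{11}$ and acts as
\begin{equation}
G(\theta)\ket{10}=\cos\theta\ket{10}+\sin\theta\ket{01},\qquad
G(\theta)\ket{01}=\cos\theta\ket{01}-\sin\theta\ket{10}.
\end{equation}
A \emph{Givens circuit} prepares each of its $n$ qubits in $\ket0$, $\ket1$ or $R(\theta)\ket0$ and then applies Givens rotations, with a separate angle for every rotation. At the angles $0$ and $\pi/2$, the gate $G$ acts, up to sign, as a switch that keeps or exchanges two bits.

Call a network of switches on $m$ wires a \emph{distributor} if, for every $k$, it can be set to map $1^k0^{m-k}$ to any given string of weight $k$. Let $U_m(\vec\theta)$ be the corresponding circuit of Givens rotations. One distributor serves all weights, so a single constraint is encoded by
\begin{equation}
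U_n(\vec\theta)\Big(\ket1^{\otimes a}\otimes\bigotimes_{i=1}^{b-a}R(\phi_i)\ket0\otimes\ket0^{\otimes(n-b)}\Big). \label{single}
\end{equation}

To nest this construction, we let the parent group supply the $b-a$ undetermined qubits, which we call \emph{ports}. The port of a leaf is its own qubit. For a group $v$, list the $m_v=\sum_c(b_c-a_c)$ ports of its children and divide the list into three parts,
\begin{equation}
m_v=\underbrace{\Big(a_v-\sum_c a_c\Big)}_{\text{prepared in }\ket1}
+\underbrace{(b_v-a_v)}_{\text{ports of }v}
+\underbrace{\Big(\sum_c b_c-b_v\Big)}_{\text{prepared in }\ket0}. \label{ports}
\end{equation}
The three sizes are nonnegative by (\ref{tight}). Prepare each port of a root in a state $R(\phi)\ket0$. Then, from the roots downward, apply $U_{m_v}$ to the list of each group. This is the \emph{routing ansatz}. In Appendix \ref{app:a} we construct distributors of linear size on $m$ wires and prove that the routing ansatz is exact for every laminar family of height $h$, with
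\begin{equation}
\text{no ancillas},\qquad O(hn)\ \text{gates},\qquad \text{depth } O(h\log n). \label{routing}
\end{equation}

The factor $h$ arises because the ports carry weights in unary. Our second construction, the \emph{counting ansatz}, stores the weight of a subtree in binary on that subtree's own qubits. Its other qubits are still in $\ket0$ and can serve as workspace. The circuit follows a path down the subtree, chooses the weights of all branches leaving the path, clears the workspace, and continues inside the branches in parallel. A portion of the path that governs $m$ variables needs only $O(\log m)$ bits of information about the rest, which makes the total cost linear. In Appendix \ref{app:b} we prove that the counting ansatz is exact for every laminar family, of any height, with
\begin{equation}
\text{no ancillas},\qquad O(n)\ \text{gates},\qquad \text{depth } O(\log^3 n). \label{counting}
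\end{equation}
The constants in (\ref{routing}) and (\ref{counting}) do not depend on the groups or their bounds.

The counting ansatz also accommodates crossing groups. There is an absolute constant $\delta>0$ such that, whenever $\mathcal L$ is a union of two laminar families with $C\le n^\delta$ groups in total, an exact ansatz exists with
\begin{equation}
\text{no ancillas},\qquad O(n)\ \text{gates},\qquad \text{depth } (C\log n)^{O(1)}. \label{crossing}
\end{equation}

Several ingredients come from earlier work. The routing ansatz is related to the representation of laminar matroids by disjoint paths \cite{fife}. Its distributors use superconcentrators \cite{pippenger}, and expander-based routing also underlies classical oblivious compaction \cite{asharov}. Trees of weight labels appear in \cite{be22,jiang} and in classical circuits with a prescribed range \cite{krebs}. Rotations controlled on feasibility appear in \cite{wilkening}, and data qubits serve as workspace in \cite{yuan,huang}.

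\section{Methods}
\label{sec:methods}

We count one- and two-qubit gates, allowing any pair of qubits to interact. Each gate is either fixed or of the form $e^{-i\theta K}$ with a fixed Hermitian $K$. Outside Givens circuits, an angle may occur in several gates. Circuits start in the all-zero state and are measured only at the end. An ancilla is any qubit beyond the $n$ data qubits. Logarithms are in base two.

For small instances, the routing ansatz is best built from a butterfly, a classical switching layout already used for weight-preserving quantum layers \cite{cherrat}. Appendix \ref{app:a} verifies that it gives a distributor for every $m$, with $\lceil\log m\rceil$ layers and $g(m)$ switches, where
\begin{equation}
g(1)=0,\qquad g(m)=g(\lceil m/2\rceil)+g(\lfloor m/2\rfloor)+\lfloor m/2\rfloor. \label{butterfly}
\end{equation}
In particular, $g(4)=4$, $g(5)=5$ and $g(11)=17$.

We evaluate (\ref{oldcount}), (\ref{ports}) and (\ref{butterfly}) on the three scenarios of \cite{source} and on one nested scenario. Scenarios I and II have $11$ assets and weight intervals $[1,4]$ and $[3,6]$. Scenario III has four sectors of five assets, with intervals $[3,3]$, $[1,2]$, $[2,2]$ and $[1,4]$. Scenario IV adds the budget $|x|=9$ to Scenario III, so that the feasible set is no longer a product over sectors. No simulations or hardware runs were performed.

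\section{Results}
\label{sec:results}

Table \ref{tab:scaling} compares the asymptotic costs, and Table \ref{tab:scenarios} gives the counts for the four scenarios. A Givens rotation can be compiled with two CNOT gates, so Scenarios I and II each need at most $34$.

\begin{table}[htb]
\centering\small
\caption{Resources for $n$ variables. Every row also extends to disjoint groups by tensor products.}
\label{tab:scaling}
\begin{tabular}{llccc}
\toprule
Circuit & Constraints & Gates & Depth & Ancillas\\
\midrule
Mixed Dicke ansatz \cite{source} & $1\le|x|\le b$ & $\Omega(nb^2)$ & not stated & yes\\
Recursive ansatz \cite{jiang} & $|x|=k\le n/2$ & $O(nk)$ & $O(k\log(n/k))$ & no\\
Fixed Dicke state \cite{huang} & $|x|=k$, not variational & $O(n)$ & $O(\log n)$ & no\\
\midrule
Routing ansatz & laminar, $h=O(1)$ & $O(n)$ & $O(\log n)$ & no\\
Counting ansatz & laminar, any $h$ & $O(n)$ & $O(\log^3n)$ & no\\
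Counting ansatz & two laminar, $C\le n^\delta$ & $O(n)$ & $(C\log n)^{O(1)}$ & no\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htb]
\centering\small
\caption{Counts for the mixed Dicke state ansatz and for the routing ansatz with butterflies.}
\label{tab:scenarios}
\begin{tabular}{lcccccc}
\toprule
& \multicolumn{2}{c}{Mixed Dicke ansatz} & \multicolumn{4}{c}{Routing ansatz}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-7}
Scenario & Qubits & Parameters & Qubits & Parameters & Givens gates & Givens layers\\
\midrule
I & 13 & 93 & 11 & 20 & 17 & 4\\
II & 13 & 149 & 11 & 20 & 17 & 4\\
III & 23 & 61 & 20 & 24 & 20 & 3\\
IV & \multicolumn{2}{c}{not applicable} & 20 & 24 & 24 & 5\\
\bottomrule
\end{tabular}
\end{table}

The lower bounds are proved in Appendix \ref{app:c}. Consider one constraint $a\le|x|\le b$ with $0\le a\le n-1$, $1\le b\le n$ and $(a,b)\ne(0,n)$. Every exact ansatz for it, with any number of ancillas, has a two-qubit gate count $N_2$ and a depth $d$ satisfying
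\begin{equation}
N_2\ge n-1,\qquad d\ge\tfrac12\log\big(1+\max\{a,n-b\}\big). \label{lower}
\end{equation}
The ansatz (\ref{single}) therefore has optimal size, up to a constant, for all these constraints. Its depth is also optimal for every such equality and whenever $b\le n/2$ or $a\ge n/2$.

Givens circuits cannot achieve (\ref{counting}). For every power of two $n\ge4$, there is a laminar system for which each exact Givens circuit has
\begin{equation}
N_2\ge\frac n8\log\frac n2. \label{givenslower}
\end{equation}

Finally, let $f$ be a sum of $L$ terms, each depending on at most $r$ variables, and let $\Delta=\max_\F f-\min_\F f$. Appendix \ref{app:d} shows that every exact Givens circuit of depth $d$, with independent angles uniform on $[0,2\pi)$, satisfies
\begin{equation}
\mathbb E\,\Vert\nabla E\Vert^2\ \ge\ \mathrm{Var}(E)\ \ge\ \frac{\Delta^2}{4L\,6^{rd}}. \label{variance}
\end{equation}
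For the routing ansatz with bounded $h$ and $r$, this is at least $\Delta^2/\mathrm{poly}(n)$, whatever the weight bounds. For disjoint groups, butterflies and a quadratic objective, $d\le\log n+2$ and $L\le n^2$ give $\mathrm{Var}(E)=\Omega(\Delta^2n^{-7.17})$.

\section{Discussion}
\label{sec:discussion}

We discuss in turn the optimization landscape, the scope of the constraints and the practical limitations.

The variance bound marks a second difference from the mixed Dicke state ansatz. Suppose that its blocks are staircase circuits \cite{be19} with free angles, as the count (\ref{oldcount}) indicates. For $1\le b\le n/4$, there is then a linear objective with $\Delta=1$ and $\mathrm{Var}(E)\le e^{-(n-1)/8}$, as shown in Appendix \ref{app:d}. The routing ansatz has no such objective. It is well known that shallow circuits with local costs can avoid barren plateaus \cite{cerezo,zhang}, but those theorems assume blocks that form 2-designs, and such blocks do not preserve weight. The guarantee for weight-preserving circuits in \cite{monbroussou} assumes constant Hamming weight.

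The restriction to two hierarchies in (\ref{crossing}) has a complexity-theoretic reason, similar to the obstructions in \cite{binkowski}. Three-dimensional matching is NP-complete \cite{karp}. With one variable per triple, it consists of equalities $x(S)=1$ on three families of disjoint groups, and adding unconstrained variables ensures $C\le n^\delta$. A polynomial-time construction of exact circuits for three hierarchies would therefore imply $\mathrm{NP}\subseteq\mathrm{BQP}$, since one could run the circuit and check its output.

Both linear-size constructions have large constants. At present device sizes the butterfly version, with $O(hn\log n)$ gates, is the appropriate choice, and limited connectivity will add overhead. The new circuits reach every feasible string, but we do not claim that they reproduce every distribution available to the larger Dicke ansatz. The bound (\ref{variance}) does not exclude poor local minima. Nor do these results establish an advantage over classical optimization.

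\section{Conclusion}
\label{sec:conclusion}

We have shown that arbitrary nested equality and inequality constraints on Hamming weights can be encoded exactly with a linear number of gates and no ancillas. For a bounded number of levels, which includes all systems covered by the mixed Dicke state ansatz, optimal size and worst-case optimal depth are attained together, without a barren plateau.

It remains open whether depth $O(\log n)$ is compatible with (\ref{counting}) at every height, and whether the limit on the number of groups in (\ref{crossing}) can be removed. The circuits of Table \ref{tab:scenarios} are small enough for a direct hardware comparison.

\section*{Disclaimer}
Portfolios appear here only as mathematical examples, and nothing in this paper is investment guidance.

\section*{Data and code availability}
No data or code were used. The counts follow from the formulas in the text.

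\begin{thebibliography}{99}
\bibitem{peruzzo} A. Peruzzo et al. A variational eigenvalue solver on a photonic quantum processor. \emph{Nat. Commun.} 5, 4213, 2014.
\bibitem{source} J. V. S. Scursulim. Pure and mixed Dicke state ansatz for equality and inequality constraints in variational quantum eigensolver. arXiv:2606.08504, 2026.
\bibitem{schwiering} M. Schwiering, T. Ziegler, L. Binkowski and B. Sambale. Exhaustive and feasible parametrisation with applications to the travelling salesperson problem. arXiv:2604.24297, 2026.
\bibitem{be19} A. B\"artschi and S. Eidenbenz. Deterministic preparation of Dicke states. \emph{FCT}, 2019.
\bibitem{jiang} Q. Jiang, X.-M. Zhang, D. Xiang, X. Yuan, L. Lu and J. Yin. Harnessing problem structure for end-to-end quantum speed-ups. arXiv:2609.40105, 2026.
\bibitem{be22} A. B\"artschi and S. Eidenbenz. Short-depth circuits for Dicke state preparation. \emph{IEEE QCE}, 2022.
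\bibitem{binkowski} L. Binkowski and S. Flannigan. Recursive quantum alternating operator ansatz. arXiv:2611.17537, 2026.
\bibitem{huang} Y. Huang, W. Zi, J. He, Z. Ye and S. Zheng. Ancilla-free exact Dicke-state synthesis with optimal size and depth. arXiv:2611.27640, 2026.
\bibitem{fife} T. Fife and J. Oxley. Laminar matroids. \emph{European J. Combin.} 62, 206--216, 2017.
\bibitem{pippenger} N. Pippenger. Superconcentrators. \emph{SIAM J. Comput.} 6, 298--304, 1977.
\bibitem{asharov} G. Asharov, I. Komargodski, W.-K. Lin, E. Peserico and E. Shi. Oblivious parallel tight compaction. \emph{ITC}, 2020.
\bibitem{krebs} A. Krebs, N. Limaye, M. Mahajan and K. Sreenivasaiah. Small depth proof systems. arXiv:1307.4897, 2013.
\bibitem{wilkening} S. Wilkening et al. A quantum algorithm for solving 0-1 knapsack problems. \emph{npj Quantum Inf.}, 2025.
\bibitem{yuan} P. Yuan and S. Zhang. Depth-efficient quantum circuit synthesis for deterministic Dicke state preparation. arXiv:2505.15413, 2025.
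\bibitem{cherrat} E. A. Cherrat et al. Quantum vision transformers. \emph{Quantum} 8, 1265, 2024.
\bibitem{cerezo} M. Cerezo, A. Sone, T. Volkoff, L. Cincio and P. J. Coles. Cost function dependent barren plateaus in shallow parametrized quantum circuits. \emph{Nat. Commun.} 12, 1791, 2021.
\bibitem{zhang} H.-K. Zhang, S. Liu and S.-X. Zhang. Absence of barren plateaus in finite local-depth circuits with long-range entanglement. arXiv:2311.01393, 2023.
\bibitem{monbroussou} L. Monbroussou et al. Trainability and expressivity of Hamming-weight preserving quantum circuits for machine learning. arXiv:2309.15547, 2023.
\bibitem{karp} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{gabber} O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.} 22, 407--420, 1981.
\bibitem{bennett} C. H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Dev.} 17, 525--532, 1973.
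\bibitem{barenco} A. Barenco et al. Elementary gates for quantum computation. \emph{Phys. Rev. A} 52, 3457, 1995.
\bibitem{schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{filmus} Y. Filmus, I. Leigh, A. Riazanov and D. Sokolov. Sampling and certifying symmetric functions. arXiv:2305.04363, 2023.
\bibitem{paterson} M. S. Paterson, M. J. Fischer and A. R. Meyer. An improved overlap argument for on-line multiplication. \emph{SIAM--AMS Proc.} 7, 97--111, 1974.
\end{thebibliography}

\appendix

\section{Derivation of the Routing Ansatz}
\label{app:a}

We first reduce the exactness of a Givens circuit to a property of its switch network. We then verify that property and construct the distributors.

\paragraph{Reduction to switches.}
Let the circuit have $M$ angles. For a \emph{setting} $s\in\{0,1\}^M$, the angles $\vec\theta=\frac\pi2s$ produce a basis state $\pm\ket{x(s)}$. For arbitrary $\vec\theta$, replace each $\theta_g$ independently by $\pm\theta_g$ and average the output density matrix. On a basis state, the off-diagonal terms created by gate $g$ are proportional to $\sin\theta_g\cos\theta_g$ and cancel. The averaged gate thus swaps its two bits, or flips its bit in the case of $R$, with probability $\sin^2\theta_g$. By induction on the gates, the averaged output is
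\begin{equation}
\bar\rho(\vec\theta)=\sum_{s}\ \prod_{g:\,s_g=1}\sin^2\theta_g\prod_{g:\,s_g=0}\cos^2\theta_g\ \ket{x(s)}\langle x(s)\vert. \label{average}
\end{equation}
The actual output is one of the $2^M$ positive semidefinite matrices being averaged, so each of its outcomes equals some $x(s)$. Hence a Givens circuit is exact for $\F$ if and only if $\{x(s)\}=\F$.

\paragraph{Exactness.}
By induction on (\ref{ports}), the qubits of $v$ that are not ports of $v$ initially hold exactly $a_v$ ones. The distributors of proper ancestors of $v$ touch the group only through its $b_v-a_v$ ports. After they have acted, the weight of $v$ therefore lies in $[a_v,b_v]$. Every other switch acts entirely inside or entirely outside $v$. Thus $x(s)\in\F$ for every $s$.

Conversely, fix $x\in\F$. We arrange that the ports of each node $v$ receive the string $1^{x(v)-a_v}0^{b_v-x(v)}$. At a root, this is done by the $R$ gates. If it holds at a group $v$, then by (\ref{ports}) the distributor of $v$ receives $x(v)-\sum_ca_c$ ones followed by zeros. The strings required by the children have this same total weight, so the distributor can deliver them. At leaf $i$ the delivered string is $x_i$. The ansatz is therefore exact for any choice of distributors.

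\paragraph{Butterfly distributors.}
Apply distributors recursively to the odd and to the even wires, and then place a switch on each pair $(2i-1,2i)$. This gives (\ref{butterfly}) and depth $\lceil\log m\rceil$. On input $1^k0^{m-k}$, the two halves receive sorted strings of weights $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. It suffices to show that swaps within pairs can bring any target of weight $k$ to these two weights.

Suppose that $u$ pairs of the target have unequal bits. Let $e$ be its unpaired last bit, with $e=0$ for even $m$. The weight on odd wires minus the weight on even wires can be made any of $e-u,e-u+2,\dots,e+u$. Since $e+u\equiv k\pmod2$, this list contains $k\bmod2$, as required.

\paragraph{Linear-size distributors.}
An $N$-superconcentrator is a directed acyclic graph with $N$ inputs and $N$ outputs in which any $t$ inputs are joined to any $t$ outputs by $t$ vertex-disjoint paths, for every $t\le N$. Pippenger \cite{pippenger} proved that such graphs exist with $O(N)$ edges, bounded degree and depth $O(\log N)$; see \cite{gabber} for explicit constructions. Let $\gamma$ be an integer constant such that they have at most $\gamma N$ vertices. Since we have no spare wires, we place these vertices on occupied wires and restore their contents afterwards.

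For $m<\gamma+2$, use a butterfly. Otherwise, divide the wires into $O(1)$ blocks of size at most $N=\lfloor m/(\gamma+2)\rfloor$. The network has one stage for each ordered pair of blocks $(A,B)$, including $A=B$. In this stage, identify the vertices of an $N$-superconcentrator with distinct wires outside $A\cup B$. Add an entry edge from the $i$-th wire of $A$ to the $i$-th input, and an exit edge from the $j$-th output to the $j$-th wire of $B$.

List the entry edges first and the exit edges last. Between them, list the superconcentrator edges by the length of the longest path in the superconcentrator ending at their tail. The stage applies a switch on every edge in this order, and then a second switch on every edge in reverse order. Bounded degree lets us split each level into $O(1)$ matchings, so the stage has $O(N)$ switches and depth $O(\log(2N))$.

Let $P\subseteq A$ and $Q\subseteq B$ be disjoint sets of equal size. They are joined by $|P|$ vertex-disjoint paths, each consisting of an entry edge, a superconcentrator path and an exit edge. On such a path $u_0,\dots,u_\ell$, activate every switch in the forward sweep. This carries the bit at $u_0$ to $u_\ell$ and moves each other bit back by one place. In the reverse sweep, activate all switches of the path except $(u_{\ell-1},u_\ell)$. This carries the original bit of $u_\ell$ to $u_0$ and restores the interior bits. With all other switches inactive, the stage exchanges the contents of $P$ and $Q$ and changes nothing else.

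Given an input and a target of equal weight, pair the positions that must lose a one with those that must gain a one. Correct each pair in the stage belonging to its two blocks. We obtain a distributor with $O(m)$ switches and depth $O(\log(2m))$. Finally, the groups on one level of the forest are disjoint and $m_v\le|v|$, where $|v|$ is the number of variables in $v$. Each of the $h$ levels thus costs $O(n)$ gates and depth $O(\log n)$, which proves (\ref{routing}).

\section{Derivation of the Counting Ansatz}
\label{app:b}

Identify one-element groups with their leaves. Add groups with vacuous bounds until the forest is a single binary tree, and enforce (\ref{tight}) again. Let $\F_v(k)$ be the set of strings on $v$ of weight $k$ that satisfy the constraints in its subtree. Let $\ket k_v$ be the binary expansion of $k$, padded with zeros to $|v|$ qubits.

A \emph{loader} for $v$ is a parameterized circuit on these $|v|$ qubits with two properties, for each $k\in[a_v,b_v]$. It maps $\ket k_v$ into the span of $\F_v(k)$ for all angles, and it maps $\ket k_v$ to any prescribed element of $\F_v(k)$ for some angles. We build loaders from a subroutine that splits a weight along a path.

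\paragraph{The path subroutine.}
Let $v=v_0,v_1,\dots,v_p$ be a descending path, and let $c_j$ be the sibling of $v_j$. Call an integer sequence $(k_0,\dots,k_p)$ \emph{valid} if, at every index,
\begin{equation}
a_{v_j}\le k_j\le b_{v_j},\qquad a_{c_j}\le z_j:=k_{j-1}-k_j\le b_{c_j}. \label{valid}
\end{equation}
By (\ref{tight}), every $k_0\in[a_v,b_v]$ begins a valid sequence. The subroutine will map $\ket{k_0}$ to a superposition of the states $\ket{z_1,\dots,z_p,k_p}$ of valid sequences beginning with $k_0$. It will reach each of them for suitable angles and leave all other qubits in $\ket0$. We show that it needs depth $O(\log^2|v|)$ and
\begin{equation}
O\Big(\log|v|+\sum_{j=1}^p\log^2(2|c_j|)\Big)\quad\text{gates and qubits}. \label{pathcost}
\end{equation}

\paragraph{Choosing a sequence by bisection.}
The conditions (\ref{valid}) are preserved under pointwise minima and maxima. There are therefore a lowest valid sequence $\alpha$ and a highest valid sequence $\beta$, with $\alpha_0=a_v$ and $\beta_0=b_v$. For $i<j$, let $A_{ij}$, $B_{ij}$ and $m_{ij}$ be the sums of $a_{c_t}$, $b_{c_t}$ and $|c_t|$ over $i<t\le j$. Then $0\le A_{ij}\le B_{ij}\le m_{ij}$, and both $\alpha_i-\alpha_j$ and $\beta_i-\beta_j$ lie in $[A_{ij},B_{ij}]$.

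Call $(k_i,k_j)$ \emph{compatible} if $k_i\in[\alpha_i,\beta_i]$, $k_j\in[\alpha_j,\beta_j]$ and $k_i-k_j\in[A_{ij},B_{ij}]$. Given such a pair and $i<t<j$, the values $k_t$ compatible with both ends form the intersection of
\begin{equation}
J_1=[\alpha_t,\beta_t],\qquad J_2=[k_i-B_{it},\,k_i-A_{it}],\qquad J_3=[k_j+A_{tj},\,k_j+B_{tj}].
\end{equation}
The intervals $J_1$ and $J_2$ meet because $k_i-A_{it}\ge\alpha_i-A_{it}\ge\alpha_t$ and $k_i-B_{it}\le\beta_i-B_{it}\le\beta_t$. The intervals $J_1$ and $J_3$ meet because $k_j+B_{tj}\ge\alpha_j+B_{tj}\ge\alpha_t$ and $k_j+A_{tj}\le\beta_j+A_{tj}\le\beta_t$. The intervals $J_2$ and $J_3$ meet because $k_i-k_j\in[A_{ij},B_{ij}]$. Pairwise intersecting integer intervals have a common integer, so a choice of $k_t$ always exists.

The subroutine first chooses any $k_p$ compatible with $k_0$. One exists by the argument for $J_1\cap J_2$. It then bisects $[0,p]$ repeatedly, choosing a value in $J_1\cap J_2\cap J_3$ at each midpoint $t=\lfloor(i+j)/2\rfloor$. At the end, consecutive values are compatible, so the sequence is valid. Every valid sequence can be obtained, since all its pairs are compatible.

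\paragraph{Short labels.}
Storing each $k_t$ in full would take $O(p\log|v|)$ bits. Instead, the segment $[i,j]$ stores only
\begin{equation}
w=k_i-k_j,\qquad \lambda^-=\min\{k_i-\alpha_i,\,m_{ij}\},\qquad \lambda^+=\min\{\beta_i-k_i,\,m_{ij}\},
\end{equation}
all of which lie in $[0,m_{ij}]$. In terms of $w'=k_i-k_t$, the condition $k_t\in J_1\cap J_2\cap J_3$ reads
\begin{equation}
\max\{A_{it},\ w-B_{tj},\ \beta_i-\beta_t-\lambda^+\}\ \le\ w'\ \le\ \min\{B_{it},\ w-A_{tj},\ \alpha_i-\alpha_t+\lambda^-\}. \label{range}
\end{equation}
The truncation at $m_{ij}$ does not alter this interval. If $\lambda^+$ is truncated, the third entry on the left is at most $0$ with or without truncation. If $\lambda^-$ is truncated, the third entry on the right is at least $B_{it}$ in both cases.

The labels of the two halves are
\begin{align}
[i,t]:&\quad \big(w',\ \min\{\lambda^-,m_{it}\},\ \min\{\lambda^+,m_{it}\}\big),\nonumber\\
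[t,j]:&\quad \big(w-w',\ \min\{\lambda^-+\alpha_i-\alpha_t-w',\,m_{tj}\},\ \min\{\lambda^+-\beta_i+\beta_t+w',\,m_{tj}\}\big). \label{update}
\end{align}
In the second line, the quantities added to $\lambda^\pm$ are at least $-m_{it}$. A truncated value therefore yields $m_{tj}$, as the untruncated value would. The segment $[j-1,j]$ ends with $w=z_j$.

\paragraph{Coherent choices.}
To choose $w'$, add to the lower end of (\ref{range}) an offset $y\in[0,W]$, where $W$ is the difference of the two ends. Generate the bits of $y$ on fresh \emph{choice qubits}, starting from the most significant. Before each bit, compute a flag recording whether the earlier bits agree with those of $W$. If they do and the next bit of $W$ is $0$, leave the choice qubit in $\ket0$. Otherwise apply $R$ with a new angle. Every branch has $y\le W$, and any such $y$ is obtained with certainty by taking the angles to be $\pi/2$ times its bits. The value $k_p$ is chosen in the same way.

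With ripple-carry arithmetic, a segment costs $O(\log(2m_{ij}))$ gates and fresh qubits, since every constant in (\ref{range}) and (\ref{update}), including $\alpha_i-\alpha_t$ and $\beta_i-\beta_t$, lies in $[0,m_{ij}]$. Choosing $k_p$ and labeling $[0,p]$ costs $O(\log|v|)$. Segments on the same bisection level use disjoint registers, so the depth is $O(\log^2|v|)$.

To sum the costs, let $c$ be the largest of $c_{i+1},\dots,c_j$, so that $m_{ij}\le(j-i)|c|$. If $|c|\le j-i$, the segment costs $O(\log(2(j-i)))$, and these costs sum to $O(p)$ over a balanced bisection. Otherwise it costs $O(\log(2|c|))$, which we charge to $c$. A given $c$ belongs to $O(\log(2|c|))$ segments shorter than $|c|$. This gives (\ref{pathcost}).

\paragraph{Clearing the workspace.}
We use the method of Bennett \cite{bennett}. Apart from the controlled rotations, all gates so far are classical reversible gates that write only on work qubits. Each choice qubit is untouched before its rotation and is only read afterwards. On every branch, the work qubits thus hold what the classical gates alone would compute from $k_0$ and the choice bits. Copy $z_1,\dots,z_p,k_p$ to output registers and reverse the classical gates. This clears the work qubits.

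It remains to erase $k_0$ and the choice bits, which are determined by the outputs. Adding the $z_j$ up the bisection tree gives every $w$, and also $k_0=k_p+\sum_jz_j$. Applying (\ref{update}) downward gives every label, and (\ref{range}) then gives every offset. The offset of $k_p$ is recovered from $k_0$ and $k_p$. Compute these values, XOR them into the input register and the choice qubits, and reverse the computation. These steps obey the same resource bounds, which completes the subroutine.

\paragraph{Fitting the subroutine into the data qubits.}
Fix $\varepsilon\in(0,1/2]$. Starting at $v$, always descend to the larger child, and stop at the first node $v_p$ with $|v_p|\le(1-\varepsilon)|v|$. Then $\sum_{j<p}|c_j|=|v|-|v_{p-1}|<\varepsilon|v|$. Since $\log^2(2m)=O(m)$, the number of qubits in (\ref{pathcost}) is at most
\begin{equation}
\kappa\,\big(\log^2|v|+\varepsilon|v|\big)
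\end{equation}
for a constant $\kappa\ge1$ independent of $\varepsilon$. Take $\varepsilon=1/(2\kappa)$. There is then a constant $n_0$ such that the subroutine fits on the qubits of $v$ whenever $|v|\ge n_0$.

For such $v$, the loader runs the subroutine and moves each output register into the subtree it describes. This is a permutation of a number of qubits bounded by (\ref{pathcost}). It takes two layers of SWAP gates, because every permutation is a product of two involutions. The state is now a superposition of
\begin{equation}
\ket{z_1}_{c_1}\otimes\cdots\otimes\ket{z_p}_{c_p}\otimes\ket{k_p}_{v_p}
\end{equation}
over valid sequences. Apply the loaders of $c_1,\dots,c_p,v_p$ in parallel, with independent angles. A string lies in $\F_v(k_0)$ exactly when its weights along the path form a valid sequence beginning with $k_0$ and its restrictions to these subtrees are feasible. Both loader properties follow by induction.

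For $|v|<n_0$, pick $x^{(k)}\in\F_v(k)$ for each admissible $k$ and apply a fixed permutation of basis states taking $\ket k_v$ to $\ket{x^{(k)}}$. For every other $x\in\F_v(k)$, apply a rotation in the plane of $\ket{x^{(k)}}$ and $\ket x$, with its own angle. This is a loader, and it decomposes into $O(1)$ gates without ancillas \cite{barenco}.

Each recursive call reduces the size by a factor of at least $1/(1-\varepsilon)$, since $|c_j|\le|v|/2$. There are thus $O(\log n)$ rounds, and the total depth is $O(\log^3n)$. By (\ref{pathcost}), the gate count is $O(\sum_u\log^2(2|u|))$, summed over the nodes $u$ at which a loader is called. Each variable lies in $O(1)$ such nodes with $2^i\le|u|<2^{i+1}$, so there are $O(n/2^i)$ of them. The total is
\begin{equation}
O\Big(n\sum_{i\ge0}(i+2)^2\,2^{-i}\Big)=O(n).
\end{equation}
To start the circuit, choose the weight of the root from its interval by the offset routine and clear the workspace as above. This takes $O(\log n)$ gates and qubits. For bounded $n$, plane rotations from one feasible string suffice. This proves (\ref{counting}).

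\paragraph{Two hierarchies.}
Add the set of all variables to both families. Divide the variables into at most $(C+1)^2$ \emph{cells} according to the smallest group containing them in each family. Feasibility depends only on the cell weights, and has the following standard flow formulation. Direct the first tree away from its root and the second toward its root. Give each tree arc the bounds of its child group. For each cell, add an arc from its group in the first tree to its group in the second, with bounds $0$ and the cell size. Add a return arc from the second root to the first, carrying the bounds on $|x|$. Feasible cell weights correspond exactly to integer circulations, whose existence is decidable in polynomial time \cite{schrijver}.

Generate the cell weights one bit at a time, starting each from its most significant bit. The bits already chosen restrict each cell weight to an interval. Two circulation tests therefore determine which values of the next bit can be completed to a feasible solution, and at least one can. Apply $R$ with a new angle if both can, and write the forced value otherwise. Then reverse the tests, which depend only on earlier bits.

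This produces exactly the feasible cell weights, each with certainty for suitable angles, using $(C\log n)^{O(1)}$ gates and qubits. For a small enough $\delta$, $C\le n^\delta$ and large $n$, that number is at most $n$. Move each weight into its cell and apply a loader with vacuous bounds. This proves (\ref{crossing}).

\section{Derivation of the Lower Bounds}
\label{app:c}

\paragraph{Arbitrary circuits.}
We adapt the connectivity and light-cone arguments used for uniform Dicke states \cite{huang,yuan} and for classical local circuits \cite{filmus}. In an exact ansatz, the probability of each $x\in\F$ is a nonzero real-analytic function of $\vec\theta$. The product of these functions is also nonzero, so we may fix angles at which the output distribution has support exactly $\F$.

Suppose that $N_2<n-1$. The graph of two-qubit gates then fails to connect the data qubits, so they split into two nonempty sets with independent outcomes. Let $k=b$ if $b<n$, and $k=a$ otherwise, so that $1\le k\le n-1$. Take two strings of weight $k$ that differ by moving a one from the first set to the second. Recombining their parts gives strings of weights $k-1$ and $k+1$, both with positive probability. One of them is infeasible, a contradiction.

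For the depth, let $T$ be the set of data qubits whose backward light cones meet that of qubit $1$. That cone contains at most $2^d$ initial qubits, each of which influences at most $2^d$ outputs, so $|T|\le4^d$. The outcome $x_1$ is independent of the joint outcome outside $T$. If $|T|\le n-b$, some feasible string has $b$ ones outside $T$, and some feasible string has $x_1=1$. By independence, a weight above $b$ would have positive probability. Hence $|T|>n-b$. Exchanging zeros and ones gives $|T|>a$, which proves (\ref{lower}).

\paragraph{Givens circuits.}
The counting below follows the overlap method of Paterson, Fischer and Meyer \cite{paterson}. Let $n=2N$, with $N$ a power of two, and impose
\begin{equation}
x_1+\dots+x_{2j}\ge j\quad(1\le j<N),\qquad |x|=N.
\end{equation}
By Appendix \ref{app:a}, an exact Givens circuit is a switch network with $\{x(s)\}=\F$. Its input is fixed, since an $R$ gate would allow the total weight to vary.

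Form a graph whose vertices are the switches and the $n$ output terminals, and whose $2N_2$ edges are the wire segments leaving switches. An assignment of bits to the edges comes from a setting exactly when every switch conserves the number of ones. Fix a setting that produces $(01)^N$. Orient an edge forward in time if it carries $0$ and backward if it carries $1$. Flipping the bits on a set of edges preserves conservation exactly when that set has equal in-degree and out-degree at every switch. Terminal $2j$ has no incoming edge and is called source $j$. Terminal $2j-1$ has no outgoing edge and is called sink $j$.

Flipping a directed path from source $i$ to sink $j$ moves a one from the $i$-th pair of variables to the $j$-th. The result must be feasible, so $j\le i$. Conversely, take any feasible string and a setting that produces it. The edges whose bits change decompose into directed cycles and edge-disjoint paths from the changed sources to the changed sinks. In particular, source $j$ reaches sink $j$, because swapping within a pair is feasible.

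For a vertex $u$ reachable from a source, let $\tau(u)$ be the least index of such a source. Then $\tau$ never increases along an edge, and it equals $j$ at source $j$ and at sink $j$.

Let $I\subseteq\{1,\dots,N\}$ be a dyadic interval with lower half $I^-$ and upper half $I^+$. The string with $11$ on the pairs in $I^-$, $00$ on the pairs in $I^+$ and $01$ elsewhere is feasible. Hence $|I|/2$ edge-disjoint paths lead from sources in $I^+$ to sinks in $I^-$. Each contains an edge along which $\tau$ drops from $I^+$ to $I^-$. Such an edge determines $I$, as the smallest dyadic interval containing both its labels. Summing over the $\log N$ possible lengths of $I$ gives $2N_2\ge\frac N2\log N$, which is (\ref{givenslower}).

\section{Variance of the Optimization Landscape}
\label{app:d}

\paragraph{Givens circuits.}
Expand $F(s)=f(x(s))$ in parities, $F(s)=\sum_T\hat F_T\prod_{g\in T}(-1)^{s_g}$, where $T$ ranges over sets of angle indices. By (\ref{average}), the average of $E$ over sign changes of the angles is
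\begin{equation}
\bar E(\vec\theta)=\mathrm{tr}\big(\bar\rho(\vec\theta)H\big)=\sum_T\hat F_T\prod_{g\in T}\cos2\theta_g.
\end{equation}
Sign changes preserve the uniform distribution of the angles, so this averaging cannot increase the variance. The products of cosines are orthogonal, and therefore
\begin{equation}
\mathrm{Var}(E)\ge\mathrm{Var}(\bar E)=\sum_{T\ne\emptyset}2^{-|T|}\hat F_T^2.
\end{equation}

The bit $x_i(s)$ can be found by tracing output $i$ backward through the network, reading at most one bit of $s$ per layer, including the initial layer. Each term of $f$ is thus computed by a decision tree of depth at most $rd$. This tree has at most $2^{rd}$ leaves. The indicator of a leaf involves only subsets $T$ of the at most $rd$ bits read on the way to it, and the sum of $2^{|T|}$ over those subsets is at most $3^{rd}$. Summing over the leaves and the $L$ terms gives
\begin{equation}
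\sum_{T:\,\hat F_T\ne0}2^{|T|}\le L\,6^{rd}.
\end{equation}
By exactness, $F$ attains both $\min_\F f$ and $\max_\F f$, so one of its values differs from $\hat F_\emptyset$ by at least $\Delta/2$. The Cauchy--Schwarz inequality yields
\begin{equation}
\frac{\Delta^2}4\le\Big(\sum_{T\ne\emptyset}|\hat F_T|\Big)^2\le L\,6^{rd}\sum_{T\ne\emptyset}2^{-|T|}\hat F_T^2\le L\,6^{rd}\,\mathrm{Var}(E).
\end{equation}
Finally, $E$ is a trigonometric polynomial with integer frequencies, so Parseval's identity gives $\mathbb E\Vert\nabla E\Vert^2\ge\mathrm{Var}(E)$. This proves (\ref{variance}).

\paragraph{Staircase circuits.}
The staircase circuit of weight $k$ \cite{be19} fixes the output bits one at a time. While both zeros and ones remain to be placed, it chooses the next bit by a rotation whose angle is specific to the numbers remaining. Each string arises from a single sequence of choices. Averaged over independent uniform angles, these choices are fair coin flips.

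The last bit equals $1$ only if the $n-k$ zeros are used up before the $k$ ones. For $1\le k\le n/4$, Hoeffding's inequality bounds the probability of this event by
\begin{equation}
\Pr\big[\mathrm{Bin}(n-1,\tfrac12)\le k-1\big]\le e^{-(n-1)/8}.
\end{equation}
The same bound holds for a mixture of such weights whose mixing angles are independent of the block angles. Take $f$ to be this last bit. Then $\Delta=1$ and $0\le E\le1$, so $\mathrm{Var}(E)\le\mathbb E[E]\le e^{-(n-1)/8}$.

\end{document}
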